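\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathcal F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
{\bfseries The Normal Form in the Braided Thompson Group\\
by Following Points\footnote{AMS Classification: primary 20F36,
secondary 20F05, 20F65}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We give a short proof of Brin's normal form theorem for the braided Thompson
group $\widehat{BV}$ and its unbraided quotient $\widehat V$
\cite[Theorem 2]{Brin}. The theorem says that an element has a unique shortest
expression $G\alpha H^{-1}$, with $G$ and $H$ forests and $\alpha$ a braid or
permutation, and that every fraction for the element is an expansion of this
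one. We do not assume the construction of the groups. The construction and the
presentations of \cite[Theorem 1]{Brin} come out of the same argument.

The method is to let a group element move a list of points on a half line, and
to record the braid that the points trace. A list may skip points, which deletes
strands, and it may repeat points, which splits strands. One identity about
these braids shows that the possible denominators $H$ of an element are closed
under intersection. So there is a least denominator, and it gives the normal
form.

In \cite{Brin}, the groups are built from a Zappa-Sz\'ep product whose existence
takes a long check of cases. Cancellation is proved with a second product
involving deletion operators, and then Ore's theorem is applied. The normal form
rests on least common left multiples, which are obtained from a monoid of
hedges, a study of parallel strands and a coconfluence property. None of these
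steps is needed here. From braid theory we take only the classical description
of permutation braids.

There are several other treatments. Dehornoy \cite{Deh}, who found the groups
independently, shows by word reversing that $\widehat{BV}$ is a group of
fractions. Witzel and Zaremsky \cite{WZ} axiomatize Brin's construction. Brady,
Burillo, Cleary and Stein \cite{BBCS} derive a presentation of the subgroup $BV$
from its description by diagrams. The quickest argument for uniqueness that we
know of is that of Bux and Sonkin \cite[Proposition 1]{BS}, who apply Newman's
lemma to band diagrams in $3$-space; see also \cite{AC}. That argument starts
from the description of $BV$ by such diagrams. It takes as geometrically evident
that a reduction is well defined on isotopy classes and that two reductions do
not interfere. These points correspond to the injectivity and coconfluence
statements in \cite[Section 5]{Brin}. Our proof starts from the presentation and
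has no argument about isotopy or confluence. Their place is taken by Lemma
\ref{Round} and the one-line calculation \eqref{Chain}.

Several ingredients have earlier sources. The closest is Dehornoy's diagram
$\mathcal D_t(w)$ \cite[Section 1]{Deh}, which follows the points marked by a
tree $t$ that is large enough for the word $w$. Our change is to allow arbitrary
lists. Deletion is used to undo splitting in \cite{Brin} and to detect parallel
strands in \cite{BS}, where it is also noted that both operations preserve
permutation braids. Lemma \ref{Round} is a relative of the simplicial identities
between the two operations \cite{FL,BCWW}. The material in Section
\ref{ForestSec} and the rewriting in Lemma \ref{Push} are standard. We do not
return to the comparison with isotopies of the plane that is sketched in
\cite{Brin}.

\subsection{Description of the groups}\label{DescSec}
Let $\N=\{0,1,\dots\}$. The braid group $B_\infty$ has generators $\sigma_i$,
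$i\in\N$, and relations
\begin{equation}\label{BraidRel}
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.
\end{equation}
Adding the relations $\sigma_i^2=1$ gives the group $S_\infty$ of finitary
permutations of $\N$. Throughout, $B$ stands for either $B_\infty$ or
$S_\infty$.

Let $\F$ be the monoid of binary forests with roots indexed by $\N$ and finitely
many carets. In the product $FG$, the roots of $G$ are attached in order to the
leaves of $F$. The \emph{length} $|F|$ is the number of carets, and $\lambda_i$
is the forest with a single caret at root $i$. We will use the relations
\begin{align}
\label{ForestRel}
\lambda_q\lambda_m&=\lambda_m\lambda_{q+1},\qquad m<q,\\
\label{MixedRel}
\sigma_q^\epsilon\lambda_m&=
\begin{cases}
\lambda_m\sigma^\epsilon_{q+1},&m<q,\\
\lambda_{q+1}\sigma^\epsilon_q\sigma^\epsilon_{q+1},&m=q,\\
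\lambda_q\sigma^\epsilon_{q+1}\sigma^\epsilon_q,&m=q+1,\\
\lambda_m\sigma^\epsilon_q,&m>q+1,
\end{cases}
\qquad\epsilon=\pm1.
\end{align}

Brin's \emph{Zappa-Sz\'ep product} $\F\bowtie B$ is a monoid containing $\F$ and
$B$ in which \eqref{MixedRel} holds and each element is uniquely of the form
$F\beta$, with $F\in\F$ and $\beta\in B$. There is at most one such monoid,
since \eqref{MixedRel} determines the multiplication. A \emph{group of right
fractions} of a monoid is a group containing it in which each element is
$uv^{-1}$ with $u$ and $v$ in the monoid. This too is unique if it exists
\cite[Theorem 1.25]{CP}. By definition, $\widehat{BV}$ and $\widehat V$ are the
groups of right fractions of $\F\bowtie B_\infty$ and $\F\bowtie S_\infty$.

\section{Conventions and a needed fact}

\subsection{Outline}
Let $\Gamma$ be the group generated by the $\lambda_i$ and $\sigma_i$ subject to
\eqref{ForestRel}, \eqref{MixedRel} and the relations of $B$. All of our work
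takes place in $\Gamma$. The normal form (Theorem \ref{Normal}) comes from
intersecting denominators (Proposition \ref{Meet}). This uses the braid $x^a$
traced by a list $a$ under an element $x\in\Gamma$. The same braid shows that
$\Gamma$ is $\widehat{BV}$ or $\widehat V$ (Theorem \ref{Pres}). To define it,
we first make $\Gamma$ act on the half line $X=[0,\infty)$.

Functions are composed from right to left. The permutation of a braid is its
image under the homomorphism $\sigma_i\mapsto(i\ \,i{+}1)$.

\subsection{Permutation braids}
For each $\pi\in S_\infty$ there is exactly one braid $[\pi]\in B_\infty$ that
has permutation $\pi$ and is given by a positive word in which no two strands
cross more than once. See \cite[Lemma 9.1.10]{Ep} or \cite{EM}. Two strands of
this word cross exactly when $\pi$ reverses their order.

Suppose that $\pi_0,\dots,\pi_k\in S_\infty$ and that, for all $i\ne j$, the
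sign of $\pi_r(i)-\pi_r(j)$ changes at most once as $r$ goes from $0$ to $k$.
Then
\begin{equation}\label{Telescope}
[\pi_k\pi_{k-1}^{-1}]\cdots[\pi_1\pi_0^{-1}]=[\pi_k\pi_0^{-1}],
\end{equation}
because no two strands cross twice on the left. When $B=S_\infty$ we put
$[\pi]=\pi$, and \eqref{Telescope} holds with no hypothesis.

\section{Forests as functions}\label{ForestSec}

A \emph{dyadic interval} is an interval $[k2^{-n},(k+1)2^{-n})$ with
$k,n\in\N$. We regard $I_i=[i,i+1)$ as the $i$-th \emph{root}, and the halves of
a dyadic interval as its children. A forest, given by its leaves, is then a
partition of $X$ into dyadic intervals of which all but finitely many are roots.

We identify a forest $F$ with the increasing bijection of $X$ that takes each
$I_i$ affinely onto the $i$-th leaf of $F$. The product of forests becomes
composition, and $F(t)=t-|F|$ for large $t$. We have $K\in H\F$ exactly when the
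partition $K$ refines $H$. Dyadic intervals are nested or disjoint. So among the
leaves of two forests $H$ and $K$, the minimal intervals form a forest $H\cup K$
that refines both, and the maximal intervals form a forest $H\cap K$ that both
refine.

\begin{lemma}\label{ForestPres}
The monoid $\F$ is presented by the $\lambda_i$ and the relations
\eqref{ForestRel}.
\end{lemma}

\begin{proof}
A forest can be built one caret at a time, and both sides of \eqref{ForestRel}
are the forest that halves $I_m$ and $I_q$. If $m$ is the least subscript in a
non-empty word, then \eqref{ForestRel} moves the first $\lambda_m$ to the front,
and $I_m$ is the first root that the forest subdivides. Thus two words for one
forest can be made to start with the same letter. Cancel this bijection and
induct on the length.
\end{proof}

We now have homomorphisms $\F\to\Gamma$ and $B\to\Gamma$. We use the same letter
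for an element and its image, and we let $M=\F B\subseteq\Gamma$.

\section{Adding braids and permutations}

\subsection{Moving braids past forests}

\begin{lemma}\label{Push}
For $\beta\in B$ and $J\in\F$ there are $J'\in\F$ and $\beta'\in B$ with
$\beta J=J'\beta'$ in $\Gamma$ and $|J'|=|J|$. The set $M$ is a submonoid, and
$\Gamma=M\F^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{MixedRel}, a letter $\lambda_m$ can be moved to the left across a word
in the $\sigma_i^{\pm1}$ while staying a single letter. This gives the first
claim and shows that $M$ is a submonoid.

The set $M\F^{-1}$ contains $1$ and is stable under left multiplication by $M$.
It remains to multiply an element $G\beta H^{-1}$ of this set by $K^{-1}$, with
$K\in\F$. Write $G\cup K=KG'=GJ$ and $\beta^{-1}J=J'\gamma$. Then
$K^{-1}G\beta H^{-1}=G'\gamma^{-1}(HJ')^{-1}$.
\end{proof}

\subsection{The action on the half line}
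Let $\lambda_i$ act on $X$ as a forest, and let each $\pi\in S_\infty$ translate
$I_i$ onto $I_{\pi(i)}$ for all $i$. A braid acts through its permutation.

Call a positive word $g_k\cdots g_1$ in the $\lambda_i$ and $\sigma_i$
\emph{non-repeating} if any two points of $X$ change order at most once as
$g_1,\dots,g_k$ are applied in turn. Each $[\pi]$ is given by such a word, since
points in one root keep their order and points in different roots change order
when the corresponding strands cross.

In a group, the relations \eqref{MixedRel} with $\epsilon=-1$ are rearrangements
of those with $\epsilon=1$, with the middle two cases trading places. So to
define an action of $\Gamma$ we need only consider $\epsilon=1$.

\begin{lemma}\label{Act}
In each of \eqref{BraidRel}, \eqref{ForestRel}, and \eqref{MixedRel} with
$\epsilon=1$, the two sides are non-repeating and act in the same way on $X$. In
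particular, $\Gamma$ acts on $X$.
\end{lemma}

\begin{proof}
The $\lambda_i$ preserve order. The letters $\sigma_i$ on one side of a
relation, if there are any, form a subword $\sigma_i$, or $\sigma_i\sigma_j$
with $i\ne j$, or $\sigma_i\sigma_j\sigma_i$ with $|i-j|=1$. None of these
exchanges a pair of roots twice.

Equality of the actions is already known except for \eqref{MixedRel}. The map
$\sigma_q\lambda_m$ takes the roots affinely onto the leaves of
$\lambda_{\sigma_q(m)}$, so it equals $\lambda_{\sigma_q(m)}\pi$ for a
permutation $\pi$. Since forests preserve order, $\pi$ exchanges the adjacent
blocks of roots $\lambda_m^{-1}I_q$ and $\lambda_m^{-1}I_{q+1}$, keeping the
order in each, and fixes the other roots. This is the permutation written in
\eqref{MixedRel}.
\end{proof}

\subsection{The braid traced by a list}
A \emph{list} is a function $a:\N\to X$ such that $a(i)=i+d$ for some integer
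$d$ and all large $i$. It need not be injective. The group $\Gamma$ acts on
lists by composition. We write $e$ for the list $e(i)=i$. A permutation in
$S_\infty$ is a list, and a forest $H$ restricts on $\N$ to the list of left
endpoints of its leaves, which we also call $H$.

Given a list $a$, order the indices $i$ by comparing the pairs $(a(i),i)$
lexicographically. Let $\rho(a)(i)$ be the number of indices that come before
$i$. This defines the \emph{ranking} $\rho(a)\in S_\infty$.

\begin{prop}\label{Trace}
There are elements $x^a\in B$, for $x\in\Gamma$ and $a$ a list, such that
\begin{align}
\label{Product}
(xy)^a&=x^{ya}\,y^a&&\text{for all $x,y\in\Gamma$,}\\
\label{Direct}
w^a&=[\rho(wa)\rho(a)^{-1}]&&\text{for all non-repeating words $w$.}
\end{align}
\end{prop}

\begin{proof}
We use van der Waerden's device of acting on a set. Let each generator $g$
permute the pairs $(a,\beta)$, with $a$ a list and $\beta\in B$, by
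\[
g(a,\beta)=\bigl(ga,\ [\rho(ga)\rho(a)^{-1}]\,\beta\bigr).
\]
As a non-repeating word $w$ is applied to $a$, two indices with equal entries
never change order, and two with different entries change order at most once. By
\eqref{Telescope}, the displayed formula holds with $w$ in place of $g$. By
Lemma \ref{Act}, the two sides of each relation therefore act alike. When
$B=S_\infty$ the formula holds for all positive words, which takes care of
$\sigma_i^2=1$. So $\Gamma$ acts on the pairs, commuting with right
multiplication by $B$. Define $x^a$ by $x(a,1)=(xa,x^a)$.
\end{proof}

A function $c(x,a)$ with values in a group that obeys the product rule
$c(xy,a)=c(x,ya)c(y,a)$ is determined by its values for generators $x$. This
gives three facts, each immediate from \eqref{Direct} for a generator. The
permutation of $x^a$ is $\rho(xa)\rho(a)^{-1}$. For a forest $F$ we have
$F^a=(F^{-1})^a=1$. For $\beta\in B$ and a list $\pi\in S_\infty$ we have
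$\beta^\pi=\beta$. From the last two,
\begin{equation}\label{Read}
x=G\beta H^{-1}\qquad\text{implies}\qquad
x^a=\beta^{H^{-1}a}\quad\text{and}\quad x^H=\beta.
\end{equation}
In Lemma \ref{Push}, evaluating both sides of $\beta J=J'\beta'$ at $e$ now
gives $\beta'=\beta^J$. So our notation extends that of \cite{Brin}.

\subsection{Rounding down}
The next lemma says that if we keep only the strands of $x$ that start at
integers and then split them, we get the braid traced by a list of repeated
integers. We write $\fl f$ for the list $i\mapsto\fl{f(i)}$.

\begin{lemma}\label{Round}
If $x\in\Gamma$ and $f$ is a non-decreasing list, then $(x^e)^f=x^{\fl f}$. In
particular, $\gamma^f=\gamma^{\fl f}$ for $\gamma\in B$.
\end{lemma}

\begin{proof}
We fix $f$ and show that
\begin{equation}\label{General}
(x^a)^{\rho(a)f}=x^{a\fl f}
\end{equation}
for all lists $a$. Here $\rho(a)f$ and $a\fl f$ are compositions, with $\rho(a)$
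acting on $X$. The lemma is the case $a=e$. Since $y^a$ takes the list
$\rho(a)f$ to $\rho(ya)f$, both sides of \eqref{General} obey the product rule.
So we may assume that $x$ is a generator.

The lists $\rho(a)f$ and $a\fl f$ have the same ranking. Indeed, the first
orders the indices $i$ lexicographically by
\[
\bigl(a(\fl{f(i)}),\ \fl{f(i)},\ f(i),\ i\bigr),
\]
and the middle two entries can be dropped because $f$ is non-decreasing. Their
images under $x^a$ and $x$, respectively, are $\rho(xa)f$ and $xa\fl f$, and
these have the same ranking for the same reason. Both $x$ and
$x^a=[\rho(xa)\rho(a)^{-1}]$ are given by non-repeating words, so
\eqref{General} follows from \eqref{Direct}.
\end{proof}

\section{Fractions}

\subsection{Embeddings and presentations}

\begin{thm}\label{Pres}
The monoid $\F\bowtie B$ exists and $\Gamma$ is its group of right fractions.
Thus $\widehat{BV}$ is presented by the $\lambda_i$ and $\sigma_i$ with
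relations \eqref{BraidRel}, \eqref{ForestRel} and \eqref{MixedRel}, and adding
the relations $\sigma_i^2=1$ presents $\widehat V$.
\end{thm}

\begin{proof}
An element $x=F\beta$ of $M$ determines $F$, whose leaves are the images of the
roots under $x$. It determines $\beta=x^e$ by \eqref{Read}. So the monoid $M$
fits the description of $\F\bowtie B$ in Section \ref{DescSec}, and
$\Gamma=MM^{-1}$ by Lemma \ref{Push}.
\end{proof}

\subsection{Least denominators}
Call a forest $H$ a \emph{denominator} of $x\in\Gamma$ if $xH\in M$. By Lemma
\ref{Push}, every element has a denominator, and if $H$ is one, then so is $HJ$
for every forest $J$.

\begin{prop}\label{Meet}
If $H$ and $K$ are denominators of $x$, then so is $H\cap K$.
\end{prop}

\begin{proof}
Put $L=H\cap K$, and replace $x$, $H$, $K$ by $xL$, $L^{-1}H$, $L^{-1}K$. Now
every root is a leaf of $H$ or of $K$, and we must show that $x\in M$. Write
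\[
x=G\beta H^{-1}=G'\gamma K^{-1},\qquad\alpha=x^e.
\]

An entry $t$ of the list $H$ is either an integer or lies in a root that $H$
subdivides. In the first case $K^{-1}t$ is an integer. In the second case that
root is a leaf of $K$, and $K^{-1}$ translates it onto a root. In both cases
$\fl{K^{-1}t}=K^{-1}\fl t$. By \eqref{Read} and Lemma \ref{Round},
\begin{equation}\label{Chain}
\beta=x^H=\gamma^{K^{-1}H}=\gamma^{\fl{K^{-1}H}}
=\gamma^{K^{-1}\fl H}=x^{\fl H}=\alpha^H.
\end{equation}
So $\alpha H=H'\beta$ for a forest $H'$, and $x=G(H')^{-1}\alpha$.

Every root is a leaf of $H$ or of $K$, so $x$ takes it affinely onto a dyadic
interval. The same is then true of the increasing bijection
$x\alpha^{-1}=G(H')^{-1}$ of $X$, which is therefore a forest $E$. The equation
$G=EH'$ holds in $\F$, hence in $\Gamma$, and $x=E\alpha\in M$.
\end{proof}

\begin{thm}[Brin]\label{Normal}
Let $x$ be in $\widehat{BV}$ or $\widehat V$, and let $B$ be $B_\infty$ or
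$S_\infty$ accordingly. Consider the triples
$(G,\alpha,H)\in\F\times B\times\F$ with $x=G\alpha H^{-1}$.
\begin{enumerate}
\item[(I)] Exactly one of them has $|G|$ minimal.
\item[(II)] If $(G,\alpha,H)$ is the minimal triple and $x=uv^{-1}$ with
$u,v\in\F\bowtie B$, then $u=G\alpha J\gamma$ and $v=HJ\gamma$ for some
$J\in\F$ and $\gamma\in B$.
\item[(III)] A triple $(G_1,\alpha_1,H_1)$ for $x$ is the minimal one if and
only if there are no $G',H'\in\F$, $\alpha'\in B$ and $i\in\N$ with
$G_1\alpha_1=G'\alpha'\lambda_i$ and $H_1=H'\lambda_i$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{Pres} we can work in $\Gamma$, and each denominator of $x$ is
the last entry of exactly one triple. Let $H$ be a denominator of least length,
with triple $(G,\alpha,H)$. For any denominator $K$, Proposition \ref{Meet}
forces $H\cap K=H$. So the denominators are exactly the forests $HJ$ with
$J\in\F$.

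By Lemma \ref{Push}, the triple with last entry $HJ$ has first entry of length
$|G|+|J|$. This is least only for $J=1$, which proves (I).

In (II), write $v=K\gamma$. Then $xK=u\gamma^{-1}\in M$, so $K=HJ$ for some $J$.
Thus $v=HJ\gamma$ and $u=xv=G\alpha J\gamma$.

In (III), since $G_1\alpha_1=xH_1$, the factorizations exist exactly when
$H_1=H'\lambda_i$ for some $i$ and some denominator $H'$. If $H_1=H$, this is
ruled out by length. Otherwise $H_1=HJ\lambda_i$ for some $J$ and $i$, and we
can take $H'=HJ$.
\end{proof}

\section{The subgroups on one root}

We finish by recovering $BV$ and $V$, as in \cite[Section 7]{Brin}. A forest is
\emph{simple} if it subdivides no root other than $I_0$. Let $B_n$ be the
subgroup of $B$ generated by $\sigma_0,\dots,\sigma_{n-2}$. Call a triple
$(G,\alpha,H)$ \emph{balanced} if $G$ and $H$ are simple of the same length $k$
and $\alpha\in B_{k+1}$. The elements that have a balanced triple form the sets
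$BV\subseteq\widehat{BV}$ and $V\subseteq\widehat V$.

\begin{thm}[Brin]
The sets $BV$ and $V$ are subgroups.
\end{thm}

\begin{proof}
Let $(G,\alpha,H)$ be balanced with $|H|=k$, and let $HJ$ be simple. Write
$\alpha J=J'\alpha^J$. The forest $J$ subdivides only roots in $[0,k+1)$. The
same holds for $J'$, whose leaves are the images under $\alpha$ of those of $J$,
so $GJ'$ is simple. The list $J$ has $n=k+1+|J|$ entries in $[0,k+1)$. Each
$\sigma_i$ with $i<k$ preserves this interval and fixes the rest of $X$, so
$\sigma_i^a\in B_n$ for every list $a$ with $n$ entries in the interval. By
\eqref{Product}, $\alpha^J\in B_n$. Thus $(GJ',\alpha^J,HJ)$ is a balanced
triple for the same element.

A union of two simple forests is simple. So any two elements $x$ and $y$ of the
set have balanced triples $(G,\alpha,K)$ and $(G',\alpha',K)$ with the same last
entry, and $(G,\alpha(\alpha')^{-1},G')$ is a balanced triple for $xy^{-1}$.
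\end{proof}

\end{document}
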